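\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}

\def\C{\mathbb C}\def\Z{\mathbb Z}\def\P{\mathbb P}\def\LL{\mathbb L}\def\TT{\mathbb T}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\Ext{\mathrm{Ext}}
\def\coh{\mathrm{coh}\,}\def\Qcoh{\mathrm{Qcoh}}\def\Perf{\mathrm{Perf}\,}
\def\Cone{\mathrm{Cone}}\def\id{\mathrm{id}}
\def\grmod{\mathrm{mod}_{\Z}}\def\grMod{\mathrm{Mod}_{\Z}}
\def\Dsg{D^{\mathrm{gr}}_{\mathrm{sg}}}
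\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[Landau-Ginzburg models for projective schemes]{Non-commutative Landau-Ginzburg models for arbitrary projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under tilting and positivity assumptions, Okonek and Teleman identified the derived category of the zero locus $Z$ of a regular section with a graded singularity category $\Dsg(\Lambda/s\Lambda)$, where $\Lambda$ has finite global dimension and $s$ is central of degree one. We obtain such an equivalence for every projective scheme $Z$, with $\Lambda$ coherent. For every smooth projective variety we also obtain an equivalence $D^b(\coh Z)\simeq\Dsg(A)$ with $A$ finite over a central polynomial ring generated in degree one. Finally, we show that $\Lambda$ can be Noetherian only for local complete intersections, and that it cannot be finite over such a polynomial ring for a very general curve of genus at least $24$.
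\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}

Few projective varieties have a tilting bundle. Okonek and Teleman showed that many more can be described by an ordinary algebra, provided one uses its graded singularity category. Let $B$ be smooth and projective, and let $\pi:E\to B$ be a subbundle of a trivial bundle $B\times H^\vee$. Let $\cT_0$ be a locally free classical generator of $D^b(\coh B)$ such that $\pi^*\cT_0$ is tilting, and put $\Lambda=\End(\pi^*\cT_0)$. Their main theorem \cite[Theorem 1.14]{OT}, which builds on the Isik-Shipman theorem \cite{Is}, \cite{Sh}, states that
\begin{equation}\label{OT}
D^b(\coh Z)\simeq \Dsg(\Lambda/s\Lambda)
\end{equation}
when $Z$ is the zero locus of a regular section $s\in H$ of $E^\vee$.

Hirano \cite{Hi} extended this to equivariant tilting modules and applied it to Pfaffian varieties. A tilting object on a given Landau-Ginzburg model is still required there. Orlov's theorem \cite{Or} gives an equivalence with a graded singularity category for arithmetically Gorenstein Calabi-Yau varieties. Brown and Sridhar \cite{BS} extended Orlov's theorem to dg algebras; for arbitrary equations their result concerns the derived zero locus. Bouhada \cite{Bo} gives a BGG-type description for all projective schemes. It uses special exact categories of modules over a Koszul dual algebra which is not required to be coherent. We ask which projective schemes have a description of the form (\ref{OT}) itself.

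\subsection{Results}

We work over $\C$, and equivalences are exact and linear. A \emph{graded algebra} is an ordinary algebra $A=\bigoplus_{m\geq0}A_m$ with $\dim A_m<\infty$. It is \emph{coherent} if, on both sides, morphisms of finitely generated graded free modules have finitely generated kernels. The category $\grmod A$ of finitely presented graded right modules is then abelian, and $\Dsg(A)$ is the quotient of $D^b(\grmod A)$ by the perfect complexes. We write $M\sh m_n=M_{m+n}$.

A \emph{hypersurface model} of $Z$ is a pair $(\Lambda,s)$ satisfying (\ref{OT}), where $\Lambda$ is a coherent graded algebra of finite graded global dimension and $s\in\Lambda_1$ is a central non-zero-divisor. Our main result removes all the geometric assumptions from (\ref{OT}).

\begin{thA}
Every projective scheme has a hypersurface model.
\end{thA}

The scheme may be singular, reducible or non-reduced. The model is constructed explicitly from a free resolution of its ideal.

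The algebras of \cite{OT} have a further property. Call a graded algebra \emph{linearly finite} if it is a finite module over the subalgebra generated by its central elements of degree one. Such an algebra is Noetherian. For smooth varieties this property can always be achieved, if the hypersurface presentation is not required.

\begin{thB}
For every smooth projective variety $Z$ there is a linearly finite graded algebra $A$, with $A_0$ of finite global dimension, such that $D^b(\coh Z)\simeq\Dsg(A)$.
\end{thB}

One would like Theorem A with $\Lambda$ linearly finite, at least for smooth $Z$. This is false.

\begin{thC}
\begin{enumerate}
\item A projective scheme which has a hypersurface model with $\Lambda$ Noetherian is a local complete intersection.
\item A very general curve of genus $g\geq24$ has no hypersurface model with $\Lambda$ linearly finite.
\end{enumerate}
\end{thC}

Thus ``coherent'' cannot be replaced by ``Noetherian'' in Theorem A. Moreover, Theorems A and B cover smooth varieties to which \cite{OT} does not apply for any choice of $(B,E,\cT_0)$. We do not decide whether every smooth $Z$ has a hypersurface model which is merely Noetherian, nor whether $A$ in Theorem B can be chosen Iwanaga-Gorenstein.

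\subsection{Examples}

\begin{enumerate}
\item For a hypersurface in $\P^N$, the construction of section \ref{LG} gives the usual Landau-Ginzburg model, with the square of a new variable added to the potential.
\item The fat point $\mathrm{Spec}\,\C[x,y]/(x,y)^2$ has a hypersurface model, but no Noetherian one.
\item Let $Z$ be a smooth connected divisor in a smooth projective variety with a tilting bundle $\cT_0$. Proposition \ref{crit} applies with $A_0=\End(\cT_0)$, $\cF=\cT_0|_Z$ and $\Theta=-\otimes\cO_Z(-Z)[2]$. This makes Theorem B explicit, with no positivity assumption on the divisor.
\end{enumerate}

\subsection{Acknowledgments}

The tilting step follows \cite{OT}, and the truncations in section \ref{trunc} are those of \cite{Or}. The algebra in section \ref{LG} is a curved cobar construction in the sense of Positselski \cite{Po}, with its differential adjoined as a generator. See Becker \cite{Be} for the link between this operation and singularity categories, and Burke \cite{Bu} for bar constructions on resolutions of quotient rings. Section \ref{torus} adapts Mather's mapping torus trick \cite{Ma}. It was suggested by Efimov's categorical Wall obstruction \cite{Ef}.

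\section{Graded tilting for non-commutative Landau-Ginzburg models}

\subsection{Truncations and singularity categories}\label{trunc}

Let $A$ be a coherent graded algebra with $A_0$ of finite global dimension, and put $\cD=D^b(\grmod A)$. Let $\cP_{<n}$ be the thick subcategory generated by the $A\sh{-m}$ with $m<n$. Its right orthogonal $\cD_{\geq n}$ consists of the complexes $M$ with $M_m$ acyclic for $m<n$. For $M\in\cD_{\geq n}$ the morphism
\begin{equation}\label{step}
(M_n\otimes^L_{A_0}A)\sh{-n}\to M
\end{equation}
has source in $\cP_{<n+1}$ and cone in $\cD_{\geq n+1}$. By iteration, every $M\in\cD$ fits in a triangle $M'\to M\to\lambda_nM$ with $M'\in\cP_{<n}$ and $\lambda_nM\in\cD_{\geq n}$. The functor $\lambda_n$ identifies $\cD/\cP_{<n}$ with $\cD_{\geq n}$.

\begin{lm}\label{window}
Let $\cW_n\subset\cD_{\geq n}$, $n\geq0$, be strictly full triangulated subcategories. Suppose that
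\begin{enumerate}
\item $\lambda_{n+1}$ restricts to an equivalence $\cW_n\to\cW_{n+1}$;
\item for every $M\in\cD$ one has $\lambda_nM\in\cW_n$ for $n\gg0$.
\end{enumerate}
Then $\cW_0\to\Dsg(A)$ is an equivalence.
\end{lm}
\begin{proof}
The category of perfect complexes is $\bigcup_n\cP_{<n}$. Hence
$$\Hom_{\Dsg(A)}(M,M')=\varinjlim_n\Hom_\cD(\lambda_nM,\lambda_nM'),$$
and (1) gives full faithfulness. Since $M\cong\lambda_nM$ in $\Dsg(A)$, (1) and (2) give essential surjectivity.
\end{proof}

\subsection{The Landau-Ginzburg model of a subscheme}\label{LG}

Let $Z\subset P=\P^N$ be a closed subscheme with ideal sheaf $\cI$, defined by a proper homogeneous ideal $I\subset R=\C[x_0,\dots,x_N]$. Unadorned tensor products are over $\cO=\cO_P$ and obey the Koszul sign rule.

Tate's construction gives a graded-commutative dg algebra resolution $X\to R/I$ with $X_0=R$, in which each $X_i$, $i\geq1$, is finite free on generators of positive internal degree. Divide by the acyclic dg ideal $X_{>N+1}+dX_{N+2}$. The last term of the quotient is free by Hilbert's syzygy theorem. Sheafifying, we get a dg algebra resolution
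$$\Gamma=(\Gamma_{N+1}\to\dots\to\Gamma_1\to\Gamma_0=\cO)$$
of $\cO_Z$. Here $\Gamma_i$ has cohomological degree $-i$, and for $i\geq 1$ it is a finite sum of line bundles of negative degree.

Put $\cV=\bigoplus_{i\geq1}\Gamma_i^\vee$, with $\Gamma_i^\vee$ in degree $i+1$, and let $\Omega$ be the tensor algebra of $\cV$. Note that $\Omega_1=0$. Let $(e_a)$ be a local homogeneous basis of $\Gamma_{\geq1}$, with dual basis $(v_a)$. Adjoin to $\Omega$ a free variable $\delta$ of degree one, and consider the global section
$$\tau=\delta\otimes1+\sum v_a\otimes e_a$$
of degree one of the dg algebra $\Omega\langle\delta\rangle\otimes\Gamma$, whose differential $d$ is that of $\Gamma$. Then
$$d\tau+\tau^2=(\delta^2+h)\otimes1+\sum\big(\delta v_a-(-1)^{|v_a|}v_a\delta-\partial v_a\big)\otimes e_a,$$
where $\partial:\cV\to\cV\oplus\cV^{\otimes2}$ is $\cO$-linear of degree one, and $h\in H^0(\Gamma_1^\vee)$ is the differential $\Gamma_1\to\cO$. In particular, the coefficients of $h$ generate $\cI$.

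Extend $\partial$ to an odd derivation of $\Omega$. Let $\cL$ be the Ore extension of $\Omega$ by $\delta$, with relations $\delta\omega-(-1)^{|\omega|}\omega\delta=\partial\omega$. Put
$$s=\delta^2+h\in H^0(\cL_2),\qquad \cA=\cL/s\cL .$$

\begin{lm}\label{basis}
The section $s$ is central, and the $s^i$, $s^i\delta$, $i\geq0$, form a basis of $\cL$ as a left and as a right $\Omega$-module. In particular, $s$ is a non-zero-divisor and $\cA=\Omega\oplus\Omega\delta$.
\end{lm}
\begin{proof}
In $\cL\otimes\Gamma$ the element $\kappa=d\tau+\tau^2$ equals $s\otimes1$. Hence $0=d\kappa=\kappa\tau-\tau\kappa$, so $s$ commutes with $\delta$ and with all $v_a$. The $\delta^i$ form a basis on either side, and $s$ is monic of degree two in $\delta$.
\end{proof}

\subsection{Graded tilting}

By an $\cL$-module or $\cA$-module we mean a quasi-coherent graded left module. These form Grothendieck categories $\Qcoh_\Z\cL$ and $\Qcoh_\Z\cA$. Put
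$$T=\bigoplus_{i=0}^N\cO(i),\qquad \Lambda=H^0(P,\mathcal End(T)\otimes\cL^{\mathrm{op}}),\qquad A=\Lambda/s\Lambda .$$
Thus $\Lambda$ is the graded endomorphism algebra of $\cL\otimes T$, and $\Lambda_0=A_0=\End(T)$ has finite global dimension.

Each $\cL_m$ and $\cA_m$ is a finite sum of line bundles of non-negative degree. Therefore $\Ext^{>0}_P(T,\cL\otimes T)$ and $\Ext^{>0}_P(T,\cA\otimes T)$ vanish, and $A$ is the graded endomorphism algebra of $\cA\otimes T$. We have
$$R\Hom(\cL\otimes T\sh{-m},M)=R\Hom_P(T,M_m),$$
so the $\cL\otimes T\sh m$ are compact generators, and likewise for $\cA$. By the generalized Beilinson lemma \cite[Lemma 1.8]{OT}, the functor $\TT M=\bigoplus_mR\Hom_P(T,M_m)$ gives equivalences
$$D(\Qcoh_\Z\cL)\simeq D(\grMod\Lambda),\qquad D(\Qcoh_\Z\cA)\simeq D(\grMod A).$$
Since $T$ classically generates $D^b(\coh P)$, these send $\cL\otimes\cH$ and $\cA\otimes\cH$ to perfect complexes for every coherent sheaf $\cH$.

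Call an $\cL$-module $M$ \emph{finite} if it is bounded below, each $M_m$ is coherent, and the multiplication
$$\mu:\cV\otimes M\to M$$
has kernel and cokernel finitely generated over $\cO[s]$. For an $\cA$-module the last condition says that $\mu$ is bijective in large degrees. By Lemma \ref{basis}, $\cL\otimes\cH$ and $\cA\otimes\cH$ are finite.

\begin{lm}\label{finite}
\begin{enumerate}
\item Finite modules are closed under kernels, cokernels and extensions.
\item For a finite $\cA$-module $M$, the spaces $\Ext^q_P(T,M)$, $q>0$, are finite dimensional.
\item For a finite $\cA$-module $M$, the complex $\TT M$ is perfect over $\Lambda$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) The functor $\cV\otimes-$ is exact and $\cO[s]$ is Noetherian. By the snake lemma, if two terms of a short exact sequence are finite, so is the third. The image of a morphism $M\to M'$ of finite modules is finite, because its $\ker\mu$ embeds in that of $M'$ and its $\mathrm{coker}\,\mu$ is a quotient of that of $M$.

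(2) Suppose that $\mu$ is bijective in degrees $>n$. For $m>n$, repeated use of $\mu^{-1}$ writes $M_m$ as a sum of sheaves $M_k(a)$ with $k\leq n$ and $a\geq(m-n)/(N+2)$. Only finitely many of these $M_k$ are non-zero, so Serre vanishing applies.

(3) With $n$ as above, consider the sequence
$$0\to\Omega\otimes(\cV\otimes M)_{\leq n}\to\Omega\otimes M_{\leq n}\to M\to0,$$
whose first map is $\omega\otimes v\otimes m\mapsto\omega v\otimes m-\omega\otimes vm$. Without the truncations it is the standard resolution over a tensor algebra. The quotient of the untruncated sequence by the truncated one is filtered by the acyclic complexes $\Omega\otimes((\cV\otimes M)_k\to M_k)$, $k>n$. So the truncated sequence is exact, and $\TT(\cL\otimes_\Omega M)$ is perfect. Now use the standard resolution over an Ore extension,
$$0\to\cL\otimes_\Omega M\sh{-1}\to\cL\otimes_\Omega M\to M\to0,$$
whose first map is $l\otimes m\mapsto(-1)^{|m|}(l\delta\otimes m-l\otimes\delta m)$.
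\end{proof}

\begin{pr}\label{tilt}
The algebra $\Lambda$ is coherent and has finite graded global dimension. The functor $\TT$ identifies $D^b(\grmod A)$ with the subcategory of $D(\Qcoh_\Z\cA)$ of complexes with bounded cohomology consisting of finite modules.
\end{pr}
\begin{proof}
Apply Lemma \ref{finite}(3) to $T$, placed in degree zero. It shows that $\Lambda_0$ is perfect over $\Lambda$, and hence so is every finite dimensional graded module. The graded global dimension is the largest projective dimension of a simple graded module, so it is finite. By Lemma \ref{finite}(2),(3), $\Hom_P(T,M)$ is perfect over $\Lambda$ for every finite $\cA$-module $M$.

The kernel of a morphism of finitely generated graded free $\Lambda$-modules has the form $X=\Hom_P(T,M)$, where $M$ is the kernel of the corresponding morphism of sheaves. The module $M$ is finite and has no $s$-torsion. Omitting shifts, we have an exact sequence
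\begin{multline*}
0\to X/sX\to\Hom_P(T,M/sM)\to\Ext^1_P(T,M)\\
\xrightarrow{\ s\ }\Ext^1_P(T,M)\to\Ext^1_P(T,M/sM).
\end{multline*}
The last term is finite dimensional. By the graded Nakayama lemma, $\Ext^1_P(T,M)$ is finitely generated over $\C[s]$, so the kernel of $s$ on it is finite dimensional. Hence $X/sX$ is perfect, and $X$ is finitely generated by Nakayama. The same argument for $\cL^{\mathrm{op}}$ and $T^\vee$ treats left modules. So $\Lambda$ is coherent, and so is its quotient $A$.

By Lemma \ref{finite}(3), $\TT$ maps the indicated subcategory into $D^b(\grmod A)$. Its essential image is thick and contains all $A\sh m$ and $A_0\sh m$. It therefore contains the finite dimensional modules, and hence $\Hom_P(T,M)$ for every finite $\cA$-module $M$. So it contains the kernel, and thus the cokernel, of every morphism of finitely generated graded free $A$-modules.
\end{proof}

From now on we identify these two categories and denote them by $\cD$.

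\subsection{An Isik-Shipman theorem for arbitrary subschemes}

In $\cA\otimes\cO_Z$ we have $\delta^2=-h=0$. Therefore
$$\Psi:\Qcoh\,Z\to\Qcoh_\Z\cA,\qquad\Psi\cG=(\cA/\cA\delta)\otimes\cG\cong\Omega\otimes\cG$$
is an exact functor which takes coherent sheaves to finite modules. Right multiplication by $\delta$ gives a functorial exact sequence
\begin{equation}\label{per}
0\to\Psi\cG\sh{-1}\to\cA\otimes\cG\to\Psi\cG\to0 .
\end{equation}
The right adjoint of $\Psi$ is $\rho M=\{m\in M_0\mid\cI m=0,\ \delta m=0\}$.

For an $\cA$-module $M$, the sheaf $M_{\geq0}\otimes\Gamma^\vee$ is a dg module over $\cA\otimes\Gamma$. Since $d\tau+\tau^2=0$ in this algebra, we obtain a complex
$$\Phi M=(M_{\geq0}\otimes\Gamma^\vee,\ d+\tau)$$
in degrees $\geq0$. It depends exactly on $M$.

\begin{lm}\label{derived}
One has $R^n\rho M\cong H^n(\Phi M)$ as sheaves on $P$.
\end{lm}
\begin{proof}
The first differential is $M_0\to M_1\oplus(M_0\otimes\Gamma_1^\vee)$, $m\mapsto(\delta m,\pm m\otimes h)$. Hence $H^0\Phi=\rho$. It remains to show that $H^{>0}(\Phi J)=0$ for injective $J$.

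The functor $M\mapsto M_n$ has an exact left adjoint, so each $J_n$ is an injective quasi-coherent sheaf. Thus $J_n\otimes\Gamma^\vee=\mathcal Hom(\Gamma,J_n)$ is a resolution of $J'_n=\mathcal Hom(\cO_Z,J_n)$. Filtering by the submodules $J_{\geq n}$, we see that the subcomplex $J'=(J'_n,\delta)_{n\geq0}$ is quasi-isomorphic to $\Phi J$.

For $\cG\in\Qcoh\,Z$, splicing the sequences (\ref{per}) gives a resolution of $\Psi\cG$ by the modules $\cA\otimes\cG\sh{-n}$. Applying $\Hom(-,J)$ shows that $\Hom_Z(\cG,J')$ is exact in positive degrees. Taking for $\cG$ the sheaves of cycles of $J'$, we conclude that $J'$ is exact in positive degrees.
\end{proof}

\begin{lm}\label{ff}
The functor $\Psi:D^b(\coh Z)\to\cD$ is fully faithful.
\end{lm}
\begin{proof}
By adjunction, it suffices to show that $\cG\to R\rho\,\Psi\cG$ is an isomorphism for every sheaf $\cG$. Put $M=\Psi\cG$. Clearly $\rho M=\cG$. We have
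$$(\Phi M)^n=M_n\oplus(\cV\otimes M)_{n+1}.$$
The component $(\cV\otimes M)_{n+1}\to M_{n+1}$ of the differential is $\mu$, up to signs on the summands, and it is bijective for all $n\geq0$. So a cycle of degree $n\geq1$ is cohomologous to a cycle in the second summand, and such a cycle is zero. Now apply Lemma \ref{derived}.
\end{proof}

\begin{thry}\label{IS}
The functor $\Psi$ induces an equivalence $D^b(\coh Z)\simeq\Dsg(\Lambda/s\Lambda)$.
\end{thry}
\begin{proof}
We apply Lemma \ref{window} to the essential images $\cW_n$ of the fully faithful functors $\Psi_n=\Psi(-)\sh{-n}$. For $\cG\in D^b(\coh Z)$, the sequence (\ref{per}) gives a functorial triangle
$$\cA\otimes\cG\sh{-n}\to\Psi_n\cG\to\Psi_{n+1}\cG[1],$$
with first term in $\cP_{<n+1}$ and last term in $\cD_{\geq n+1}$. Hence $\lambda_{n+1}\Psi_n\cong\Psi_{n+1}[1]$, which is condition (1).

Let $M\in\cD$. For $n\gg0$ the map $\mu$ for $M$ is a quasi-isomorphism in degrees $>n$. The same holds for every object of $\cP_{<n}$, because $\cA$ is free over $\Omega$ on generators of degrees $0$ and $1$. So it holds for $\lambda_nM$.

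Each cohomology module $M'$ of $\lambda_nM$ therefore vanishes in degrees $<n$ and has $\mu$ bijective in degrees $>n$. Thus $M'=\Omega\otimes M'_n\sh{-n}$ as an $\Omega$-module. Since $\Omega_1=0$, we get $\delta M'_n=0$, and then $hM'_n=-\delta^2M'_n=0$. This means that $\cI M'_n=0$, so $M'=\Psi_n(M'_n)$. As $\cW_n$ is triangulated, it contains $\lambda_nM$. This is condition (2).
\end{proof}

\begin{proof}[Proof of Theorem A]
It remains only to change the degree of $s$ from two to one. Let $\Lambda'$ be the quasi-Veronese algebra
$$\Lambda'_m=\begin{pmatrix}\Lambda_{2m}&\Lambda_{2m+1}\\ \Lambda_{2m-1}&\Lambda_{2m}\end{pmatrix},$$
and put $s'=\mathrm{diag}(s,s)\in\Lambda'_1$. This is a central non-zero-divisor. Grouping graded pieces in pairs identifies the categories of graded modules over $\Lambda$ and $\Lambda'$, on either side. It does the same for $\Lambda/s\Lambda$ and $\Lambda'/s'\Lambda'$. By Proposition \ref{tilt} and Theorem \ref{IS}, $(\Lambda',s')$ is a hypersurface model of $Z$.
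\end{proof}

\section{Noetherian models of smooth varieties}

In this section $Z$ is a smooth projective variety.

\subsection{A criterion}

\begin{pr}\label{crit}
Let $A_0$ be a finite dimensional algebra of finite global dimension, $\cF\ne0$ a vector bundle on $Z$, and $A_0\to\End(\cF)$ a homomorphism. Suppose that
$$\Theta(\cG)=\Cone\big(R\Hom(\cF,\cG)\otimes^L_{A_0}\cF\to\cG\big)$$
is an autoequivalence of $D^b(\coh Z)$. Choose a very ample $\cO_Z(1)$ such that $\Ext^{>0}(\cF,\cF(m))=0$ for all $m\geq1$. Then
$$A=A_0\oplus\bigoplus_{m\geq1}\Hom(\cF,\cF(m))$$
is linearly finite, and $D^b(\coh Z)\simeq\Dsg(A)$.
\end{pr}
\begin{proof}
The algebra $A$ is finite over the homogeneous coordinate ring of $Z$, which is central, and its sheafification is $\mathcal End(\cF)$. Sheafification followed by Morita equivalence gives a functor $\pi:\cD=D^b(\grmod A)\to D^b(\coh Z)$ with $\pi(A\sh m)=\cF(m)$. By Serre's theorems, $\pi|_{\cD_{\geq n}}$ has the fully faithful right adjoint
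$$\Psi_n\cG=\bigoplus_{m\geq n}R\Hom(\cF,\cG(m)).$$
Call $M$ \emph{saturated in degree $m$} if $M_m\to R\Hom(\cF,\pi M(m))$ is an isomorphism. The essential image $\cW_n$ of $\Psi_n$ consists of the objects of $\cD_{\geq n}$ which are saturated in all degrees $\geq n$.

By construction, $A\sh{-k}$ is saturated in degrees $>k$. Hence the objects of $\cP_{<n}$ are saturated in degrees $\geq n$. It follows that $\lambda_nM\in\cW_n$ whenever $M$ is saturated in degrees $\geq n$. For a given $M\in\cD$ this holds for $n\gg0$, again by Serre. It also follows that $\lambda_{n+1}\cW_n\subset\cW_{n+1}$. Finally, (\ref{step}) gives
$$\pi\lambda_{n+1}\Psi_n\cG\cong\Theta(\cG(n))(-n),$$
so $\cW_n\to\cW_{n+1}$ is an equivalence. Apply Lemma \ref{window}.
\end{proof}

We will construct a pair $(A_0,\cF)$ with $\Theta\cong[2]$.

\subsection{Presentations by exceptional collections}

Categories are now small pretriangulated dg categories, and functors are quasi-functors. A \emph{localization} is a functor which identifies its target with the quotient by its kernel. A functor with a fully faithful adjoint is an example.

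For $M\in\cC$ let $\cC_M$ be the one-point extension. It is generated by $\cC$ and an exceptional object $E$ with
$$R\Hom(X,E)=R\Hom(X,M),\qquad R\Hom(E,X)=0\qquad(X\in\cC).$$
If $q:\cT\to\cC$ is a localization and $M\in\cT$, then $\cT_M\to\cC_{qM}$ is a localization. Indeed, passing to the quotient by $\ker q$ changes neither the morphisms out of $E$ nor the morphisms into $\Cone(M\to E)$.

A \emph{category over $Z$} is a category $\cC$ with a functor $F:\cC\to\Perf Z$. A \emph{presentation} of it is a localization $q:\cT\to\cC$, with $\cT$ proper, together with a full exceptional collection $E_1,\dots,E_r$ in $\cT$ such that all $FqE_i$ are vector bundles, possibly zero. The presentation is \emph{connective} if $\Hom(E_i,E_j[m])=0$ for $m>0$, and \emph{strong} if this holds for $m\ne0$.

\begin{lm}\label{strong}
A category over $Z$ which has a connective presentation has a strong one.
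\end{lm}
\begin{proof}
Call an algebra \emph{directed} if it is the endomorphism algebra of a strong exceptional collection. By induction on $r$, we construct a finite dimensional directed algebra $Q$ and a localization $\Perf Q\to\cT$ which sends each indecomposable projective to some $E_i$ or to zero.

Write $\cT=\cT'_M$ with $\cT'=\langle E_1,\dots,E_{r-1}\rangle$, and let $p:\Perf Q\to\cT'$ be given by induction. The right adjoint of $p$ sends $M$ to $M'=R\Hom(pQ,M)$, and $pM'\cong M$. By connectivity, $M'$ has no cohomology in positive degrees. So it is represented by a complex of finite dimensional $Q$-modules in degrees $[-l,0]$, for some $l$.

Such complexes are the modules over the directed algebra $Q'=Q\otimes_\C C_l$, where $C_l$ is the path algebra of the linear quiver with $l+1$ vertices modulo paths of length two. The indecomposable projective $Q'$-modules are contractible two-term complexes and indecomposable projective $Q$-modules placed in degree zero. Totalization $\Perf Q'\to\Perf Q$ kills the former. It is a localization, since placing a module in degree zero induces a fully faithful right adjoint.

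After replacing $Q$ by $Q'$, we may therefore assume that $M=pM'$ for a module $M'$. Then $(\Perf Q)_{M'}$ is the perfect category of the directed algebra $\left(\begin{smallmatrix}\C&M'\\0&Q\end{smallmatrix}\right)$, and it localizes to $\cT$.
\end{proof}

\begin{lm}\label{extend}
Suppose that $\cC$ has a connective presentation, and let $M\in\cC$ satisfy $\cH^{>0}(FM)=0$. Extend $F$ to $\cC_M$ in any way such that $FE$ is a vector bundle. Then $\cC_M$ has a connective presentation.
\end{lm}
\begin{proof}
Let $q:\cT\to\cC$ be the presentation. Denote by $\cT^{[a,b]}$ the extension closure of the objects $E_i[-m]$ with $a\leq m\leq b$, and define $\cT^{\geq a}$ similarly. It suffices to change the presentation so that $M\cong qM'$ with $M'\in\cT^{[a,0]}$ for some $a$. Then $\cT_{M'}\to\cC_M$ is a connective presentation.

Let $X\in\cT^{\geq0}$ be such that $FqX$ is a vector bundle. Adjoin to $\cT$ an exceptional object $W$ with $R\Hom(W,-)=R\Hom(X,-)$ and $R\Hom(-,W)=0$ on $\cT$. The left adjoint of the inclusion of $\cT$ is a localization which inverts the tautological map $W\to X$. The collection $W,E_1,\dots,E_r$ gives a new connective presentation, which we call an \emph{enlargement}.

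We prove the following claim by descending induction on $a\leq0$. \emph{If $Y\in\cT^{\geq a}$ and $\cH^{>0}(FqY)=0$, then after finitely many enlargements there is a morphism $Y'\to Y$, inverted by $q$, with $Y'\in\cT^{[a,0]}$.} Applied to a lift of $M$, this proves the lemma.

If $a=0$, then $FqY$ has Tor-amplitude in $[0,\infty)$ and no cohomology in positive degrees. So it is a vector bundle, and we enlarge along $X=Y$.

Let $a<0$. By connectivity, extensions can be reordered so as to give a triangle $Y_1\to Y\to E'[-a]$, where $Y_1\in\cT^{\geq a+1}$ and $E'$ is a sum of objects $E_i$. Then $\cH^{>0}(FqY_1)=0$, and induction gives $Y_1'\to Y_1$ with $Y_1'\in\cT^{[a+1,0]}$. The object $X=\Cone(Y_1'\to Y)[a]$ lies in $\cT^{\geq0}$, and $qX\cong qE'$. Enlarge along $X$, and let $Y'$ be the homotopy fibre product of $Y\to X[-a]\leftarrow W[-a]$. It is an extension of $W[-a]$ by $Y_1'$, and $q$ inverts $Y'\to Y$.
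\end{proof}

\subsection{A mapping torus}\label{torus}

A functor $u$ extends to the derived categories of all dg modules, where it has a continuous right adjoint $u^R$. For a category $\cC$ over $Z$ put $K(\cC)=FF^R$, with counit $\epsilon_\cC:K(\cC)\to\id$. A functor $u:\cC\to\cC'$ over $Z$ induces, through the counit $uu^R\to\id$, a morphism $K(u):K(\cC)\to K(\cC')$. This is compatible with composition, and $K(F)=\epsilon_\cC$. If $u$ is a localization, or the inclusion in the idempotent completion $\cC^\natural$, then $u^R$ is fully faithful and $K(u)$ is invertible.

\begin{pr}\label{mt}
There is a category $\cE$ over $Z$ which has a connective presentation and satisfies $\Cone(\epsilon_\cE)\cong\id[2]$.
\end{pr}
\begin{proof}
\emph{Step 1: a section.} Let $S$ be the homogeneous coordinate ring of an embedding $Z\subset\P^N$. Let $\cS_n$ be the category of perfect complexes of graded $S$-modules generated by the strong exceptional collection $S\sh k$, $|k|\leq n$. Sheafification makes it a category over $Z$. Put $\cC_n=\cS_n/\ker F$.

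The category $D(\Qcoh\,Z)$ is the quotient of $D(\grMod S)$ by the localizing subcategory generated by the twists of the Koszul complex on $x_0,\dots,x_N$. By the Thomason-Neeman localization theorem \cite{Ne}, it follows that $\Perf Z=\varinjlim\cC_n^\natural$.

A smooth and proper dg category is of finite type, that is, compact in the Morita homotopy theory of dg categories \cite[\S2.2]{TV}. Hence for some $n$ there is a functor $\sigma:\Perf Z\to\cC_n^\natural$ with $F\sigma\cong\id$. The objects $\sigma\cO_Z(k)$ and $S\sh k$ become isomorphic in the colimit. After increasing $n$, they are isomorphic in $\cC_n^\natural$ for $0\leq k\leq N$. Koszul complexes then show that $\sigma\cO_Z(k)$ lies in $\cC_n$ for all $k$.

Put $\cS=\cS_n$ and $\cC=\cC_n$. We now have two functors $u_0,u_1:\cS\to\cC$ over $Z$, namely the quotient functor $u_0$ and $u_1=\sigma F$.

\emph{Step 2: gluing.} Put $u=u_0\oplus u_1$. Let $\cE$ be the gluing of $\cC$ and $\cS$, with embeddings $i$ and $j$, defined by
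$$R\Hom(iX,jY)=R\Hom(X,uY),\qquad R\Hom(jY,iX)=0 .$$
The sum map $Fu\cong F\oplus F\to F$ extends $F$ to $\cE$. The square of natural maps
$$\begin{array}{ccc} iuj^R&\to&jj^R\\ \downarrow&&\downarrow\\ ii^R&\to&\id\end{array}$$
is cocartesian, as one checks by applying $i^R$ and $j^R$. Compose it with $F$ on the left and $F^R$ on the right. This exhibits $K(\cE)$ as the pushout of the sum map $K(\cS)^{\oplus2}\to K(\cS)$ and the map $(K(u_0),K(u_1)):K(\cS)^{\oplus2}\to K(\cC)$. Thus there is a triangle
$$K(\cS)\xrightarrow{K(u_0)-K(u_1)}K(\cC)\xrightarrow{K(i)}K(\cE).$$

Since $\epsilon_\cC K(\sigma)=1$, the morphism $e=K(\sigma)\epsilon_\cC$ is a projector of $K(\cC)$ onto a summand $\id$. The first map of the triangle is $(1-e)K(u_0)$, and $K(u_0)$ is invertible. Hence $K(\cE)\cong\id\oplus\id[1]$. The inclusion $K(i)K(\sigma)$ of the first summand is a section of $\epsilon_\cE$, so $\Cone(\epsilon_\cE)\cong\id[2]$.

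\emph{Step 3: a presentation.} Let $\cE_k\subset\cE$ be generated by $i\cC$ and the $jS\sh l$ with $-n\leq l<k$. Then $\cE_{-n}=\cC$ has the presentation $u_0$, and $\cE_{n+1}=\cE$.

Let $\Sigma\in\cS$ correspond to the simple top of the projective module $S\sh k$ over the directed algebra of $\cS$. It is a complex of free $S$-modules in degrees $\leq0$, so $\cH^{>0}(F\Sigma)=0$. It is right orthogonal to the $S\sh l$ with $-n\leq l<k$, and the fibre of $S\sh k\to\Sigma$ is generated by these objects.

The object $\Sigma'=\Cone(iu\Sigma\to j\Sigma)$ is therefore right orthogonal to $\cE_k$, and the fibre $M$ of $jS\sh k\to\Sigma'$ lies in $\cE_k$. Hence $\cE_{k+1}=(\cE_k)_M$, with new object $jS\sh k$. Since $F\Sigma'\cong F\Sigma[1]$, we have a triangle $F\Sigma\to FM\to\cO_Z(k)$, and so $\cH^{>0}(FM)=0$. Lemma \ref{extend} and induction on $k$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
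By Proposition \ref{mt} and Lemma \ref{strong}, $\cE$ has a strong presentation $q:\Perf A_0\to\cE$. The algebra $A_0$ is directed, so it has finite global dimension. The bimodule $\cF=Fq(A_0)$ representing $Fq$ is a vector bundle in degree zero, so it is given by a homomorphism $A_0\to\End(\cF)$. Since $K(q)$ is invertible, $\Theta\cong\Cone(\epsilon_\cE)\cong\id[2]$. In particular $\cF\neq0$, and Proposition \ref{crit} applies.
\end{proof}

\section{Obstructions}

Let $\Lambda$ be a Noetherian graded algebra of finite graded global dimension over a field, and let $s\in\Lambda_1$ be a central non-zero-divisor. Then $\Dsg(\Lambda/s\Lambda)$ is the homotopy category of the dg category $\mathrm{MF}(\Lambda,s)$ of factorizations of $s$ by finitely generated graded projective modules. This is Orlov's comparison theorem, in the generality established in the proof of \cite[Proposition 1.13]{OT}. In this category $[2]=\sh1$.

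\subsection{Singular schemes}

\begin{proof}[Proof of Theorem C(1)]
A Noetherian graded algebra satisfies $\limsup(\dim\Lambda_m)^{1/m}\leq1$ by \cite{SZ}. The terms of degrees $2m$ and $2m+1$ in the endomorphism complex of a factorization are summands of $\bigoplus_i\Lambda_{m+c_i}$, for a fixed finite list $(c_i)$. Hence for every closed point $z\in Z$ the numbers
$$\beta_m=\dim\Ext^m_Z(\cO_z,\cO_z)=\dim\Ext^m_{\cO_{Z,z}}(\C,\C)$$
satisfy $\limsup\beta_m^{1/m}\leq1$. This condition characterizes complete intersection local rings \cite[Corollary 8.2.2]{Av}.
\end{proof}

\subsection{Very general curves}

Let $(\Lambda,s)$ be a hypersurface model of a smooth projective curve $C$, with $\Lambda$ linearly finite. We deform $s$ to a generic central element, and compute the resulting Grothendieck group in two ways.

Let $H\subset\Lambda_1$ be the space of central elements, $K$ the function field of $H$, and $\eta\in H\otimes_\C K$ its generic point. Put $O=\C[[t]]$, and let $\LL$ be an algebraic closure of $\C((t))$. Choose a point of $H\otimes_\C O$ which reduces to $s$ and has algebraically independent coordinates. This embeds $K$ in $\LL$ and identifies the point with $\eta$. The element $\eta$ is a non-zero-divisor, because $s$ is one.

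For an extension $k$ of $O$ or $K$ in $\LL$, put $\Lambda_k=\Lambda\otimes_\C k$ and $\cM_k=\mathrm{MF}(\Lambda_k,\eta)$. Put also $\cM_\C=\mathrm{MF}(\Lambda,s)$.

\begin{lm}\label{K0}
The group $K_0(\cM_K)$ is finitely generated.
\end{lm}
\begin{proof}
Let $\tilde\Lambda$ be the sheaf of algebras defined by $\Lambda$ on $\P=\mathrm{Proj}\,S^\bullet H$. For a scheme $Y$ over $\P$, let $G(Y)$ be the Grothendieck group of coherent modules over the pull-back of $\tilde\Lambda$. Since $\Lambda$ has finite graded global dimension, $G(\P)$ is generated by sheafified projective modules.

The incidence variety $Y\subset\P\times H$ is a vector bundle over $\P$. Its generic fibre over $H$ is the hyperplane $Y_K=\{\eta=0\}\subset\P_K$. By homotopy invariance and localization \cite{Qu}, the maps $G(\P)\to G(Y)\to G(Y_K)$ are surjective.

The coherent modules on $Y_K$ form the quotient of $\grmod(\Lambda_K/\eta)$ by the finite dimensional modules. Hence $K_0(\grmod(\Lambda_K/\eta))$ is generated by projective modules and finite dimensional simple modules. The former vanish in $\cM_K$. The latter are finite in number up to $\sh1=[2]$.
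\end{proof}

\begin{lm}\label{deform}
There is a smooth projective curve $\cC$ over $O$, with special fibre $C$, such that $H^0(\cM_\LL)\simeq D^b(\coh\cC_\LL)$.
\end{lm}
\begin{proof}
\emph{Step 1: a generator.} Let $O'=\C[[t^{1/e}]]$. A finitely generated graded $\Lambda_{O'}/\eta$-module which is flat over $O'$ has a syzygy of projective dimension $\leq1$ over $\Lambda_{O'}$. So it defines an object of $\cM_{O'}$, compatibly with passage to both fibres. Choosing lattices, we see that every object of $\cM_\LL$ comes from some $\cM_{O'}$.

The morphism complexes in $\cM_{O'}$ consist of finite free $O'$-modules, and they have bounded cohomology modulo the maximal ideal. By Nakayama they have bounded cohomology. So in $\cM_\LL$, as in $\cM_\C$, every $x\in H$ acts nilpotently on every object $X$, through $x:X\to X[2]$. Thus $X$ is a summand of the cone of a power of $x$. Iterating over a basis of $H$, we find that $X$ is a summand of the image of a complex of modules with finite dimensional cohomology. Hence the object $G_1\in\cM_O$ defined by the module $\Lambda_0\otimes_\C O$ classically generates both $\cM_\C$ and $\cM_\LL$.

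By uniqueness of enhancements \cite{LO}, $\cM_\C$ is quasi-equivalent to $\Perf C$. A factorization with $\Ext^2=0$ lifts to $O$, by correcting its differential order by order. Let $G_2$ and $G_3$ be lifts of $\cO_C$ and of a skyscraper sheaf $\cO_p$. Let $\mathsf E$ be the dg endomorphism algebra of $G_1\oplus G_2\oplus G_3$. It is perfect as a complex of $O$-modules.

\emph{Step 2: lifting the curve.} The reduction of $G_1\oplus G_2\oplus G_3$ is a generator $\cG_0$ of $\Perf C$ with $R\End(\cG_0)\simeq\mathsf E/t$. Regard $\cG_0$ as a dg module over $(\mathsf E/t)\otimes_\C\cO_C$. Under Morita equivalence it corresponds to $\cO_\Delta$ on $C\times C$. Over an affine open subset $U\subset C$ its self-extension groups are therefore $\Ext^1=H^0(U,T_C)$ and $\Ext^2=0$. A vector field corresponds to the first order deformation obtained by pulling back along it.

Suppose that $C$ and the module $\cG_0$, with its $\mathsf E$-action, have been lifted to $O/t^n$. Cover $C$ by two affine open subsets. On each of them the curve lifts to $O/t^{n+1}$ by smoothness, and the module lifts because $\Ext^2=0$. On the intersection the two lifted modules differ by a class in $\Ext^1$, that is, by a vector field. Change the gluing of the two lifted affine curves by this vector field. The modules then agree on the intersection, and so they glue.

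Grothendieck's existence theorem, for curves and for perfect complexes, now gives $\cC$, a perfect complex $\cG$ on $\cC$, and a morphism $\mathsf E\to R\End(\cG)$. This is a quasi-isomorphism by Nakayama. The summands of $\cG$ corresponding to $G_2$ and $G_3$ are a line bundle and the structure sheaf of a section, and these generate $D^b(\coh\cC_\LL)$. So $D^b(\coh\cC_\LL)\simeq\Perf\mathsf E_\LL$, which is the idempotent completion of $H^0(\cM_\LL)$.

Finally, $H^0(\cM_\LL)$ is already idempotent complete. Indeed, idempotents lift to the finite dimensional algebra of closed degree zero endomorphisms of a factorization.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
For $g\geq24$ the moduli space $\overline M_g$ is of general type \cite{HM}, \cite{EH}. So for very general $C$ the point $[C]$ lies on no rational curve in $\overline M_g$, and $C$ has no non-trivial automorphisms. Suppose that $C$ has a model as above. We use the theorems of Bondal and Orlov \cite{BO}: a curve of genus $\geq2$ is determined by its derived category, and its autoequivalences are generated by automorphisms, line bundle twists and shifts.

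The group $\mathfrak G=\mathrm{Aut}(\LL/K)$ acts on $\cM_\LL$ by semilinear autoequivalences. By Lemma \ref{deform}, all $\mathfrak G$-conjugates of $\cC_\LL$ are isomorphic, so its moduli point is $K$-rational. The closure of the image of $\mathrm{Spec}\,K\to\overline M_g$ is unirational and contains $[C]$. It is therefore a point, and $\cC_\LL\cong C_\LL$.

Each $\gamma\in\mathfrak G$ now acts on $D^b(\coh C_\LL)$ by the standard semilinear functor, followed by a line bundle twist and a shift. The shift is zero, because the non-zero object $G_1$ is defined over $K$. Hence for $p\in C(\C)$ the factorization $X$ corresponding to $\cO_p$ satisfies $\gamma X\cong X$ for all $\gamma$.

We claim that a multiple of $X$ comes from $\cM_K$. Let $\overline K$ be the algebraic closure of $K$ in $\LL$. The factorization $X$ is defined over a finitely generated $\overline K$-algebra $D\subset\LL$. As $\LL/K$ has infinite transcendence degree, there is $\gamma\in\mathrm{Aut}(\LL/\overline K)$ such that $D$ and $\gamma D$ are algebraically independent over $\overline K$. Spread out the homotopy equivalence $X\cong\gamma X$, and specialize $\gamma D$ to a general $\overline K$-point. This shows that $X$ is defined, up to isomorphism, over a finite Galois extension $K'/K$. Restriction of scalars gives an object of $\cM_K$ whose base change is $X^{\oplus[K':K]}$, as claimed.

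By Lemma \ref{K0}, the classes $[\cO_p]$, $p\in C(\C)$, therefore span a subgroup of finite rank in $K_0(C_\LL)$. Taking determinants, we conclude that $\mathrm{Pic}(C)\subset\mathrm{Pic}(C_\LL)$ has finite rank. This is impossible, since $\mathrm{Pic}(C)$ is uncountable and its torsion subgroup is countable.
\end{proof}

\end{document}
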